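\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,tikz,cite,hyperref}
\counterwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\emphdef}[1]{\textbf{\textit{#1}}}
\newcommand{\cZ}{\mathbb{Z}}
\newcommand{\cR}{\mathbb{R}}

\title{A Simpler Way to Put Multicurves in Minimal Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a collection of closed walks of length $n$ in a graph of size $m$, cellularly embedded on a closed orientable surface of genus $g \geq 2$. Dubois [ESA 2024] showed how to compute the geometric intersection number of $C$, and how to put $C$ in minimal position, in time quasi-linear in $n$.

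We give a short proof of this theorem that uses only textbook facts. The walks are tightened in three linear passes. Their strands are then sorted along each edge by an explicit key, essentially the rank of the future of a strand minus the rank of its past. The bounds improve as well: we compute the intersection number in $O(m + n \log n)$ time, whatever the genus, and a minimal position in $O(gmn + n \log n)$ time.
\end{abstract}

\section{Introduction}

\paragraph*{The problem}
Closed curves on a surface $S$ are in \emphdef{general position} when they meet themselves and each other only in finitely many transverse double points, called crossings. The \emphdef{intersection number} $i_S(C)$ of a collection $C$ of closed curves is the least number of crossings of a collection in general position homotopic to $C$. A collection that attains this number is in \emphdef{minimal position}. Given $C$ as closed walks in an embedded graph $M$, we want to compute $i_S(C)$ and to find homotopic curves in minimal position. The output curves are described by closed walks in $M$ and a \emphdef{perturbation}, which says in what order the strands lie along each edge.

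\paragraph*{Previous works}
Classical algorithms count the pairs of lifts that are forced to cross in the universal cover; see Reinhart~\cite{reinhart}, Birman and Series~\cite{bs}, and Cohen and Lustig~\cite{cl}. Despré and Lazarus~\cite{dl} obtained a quadratic algorithm for the intersection number, and a quartic one for the minimal position of a single curve. Dubois~\cite{dubois} then proved:

\begin{theorem}[Dubois, 2024]\label{thm:dubois}
Suppose that $S$ is a closed orientable surface of genus $g \geq 2$, that $M$ is a graph of size $m$ cellularly embedded on $S$, and that $C$ is a collection of closed walks in $M$ of total length $n$. Then $i_S(C)$ can be computed in $O(m + g^2 + gn\log(gn))$ time. Closed walks in $M$ homotopic to $C$, of total length $O(g^2mn)$, together with a perturbation that has $i_S(C)$ crossings, can be computed in $O(g^2mn + gn\log(gn))$ time.
\end{theorem}

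The proof in~\cite{dubois} is the only one we know of, and it rests on several substantial results. The input is moved to a \emph{reducing triangulation}, a structure due to Colin de Verdière, Despré, and Dubois~\cite{cdd}, by way of a canonical system of loops~\cite{lpvv}. The walks are then \emph{reduced}; this uses the reduction algorithm of~\cite{cdd} and its two uniqueness theorems, one for paths and one for closed walks. An algorithm of Fulek and Tóth~\cite{ft} finds the best perturbation of the reduced walks. That perturbation is shown to be in minimal position using a hyperbolic metric on a punctured copy of $S$, and the formulas of de Graaf and Schrijver~\cite{gs} for non-primitive curves.

\paragraph*{Our results}
We prove Theorem~\ref{thm:dubois} without invoking any of these results, and with better bounds.

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:dubois}, the number $i_S(C)$ can be computed in $O(m + n\log n)$ time. Closed walks in $M$ homotopic to $C$, of total length $O(gmn)$, together with a perturbation that has $i_S(C)$ crossings, can be computed in $O(gmn + n\log n)$ time.
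\end{theorem}

The collection is arbitrary: its walks may be contractible, non-primitive, or homotopic to one another.

\paragraph*{Overview of the paper}
We keep the plan of~\cite{dubois}: triangulate, reduce, perturb, and return to $M$. We also keep the reduced walks of~\cite{cdd}. Our contribution is a direct argument for each step.

In Section~\ref{sec:prelim} we describe reduced walks in terms of directed edges. Their uniqueness, a result of~\cite{cdd}, then follows from one edge count, familiar from the theory of Schnyder woods (see, e.g.,~\cite{felsner}). Uniqueness of \emph{closed} walks is never needed.

In Section~\ref{sec:reduce} we reprove that closed walks can be reduced in linear time~\cite{cdd}. We shorten greedily, as Dehn does~\cite{dehn}, then push once to the left and once to the right. (Shortening before normalizing is also the idea of Shapiro's algorithm for hyperbolic groups; see~\cite{eh}.)

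In Section~\ref{sec:sort} we give a formula for the perturbation and check that it is in minimal position. Comparing rays lexicographically is classical~\cite{bs,cl}, and so are the lower bounds we use~\cite{reinhart,gs}. The new ingredient is to subtract two ranks, which yields a quantity that varies monotonically while two crossing curves run side by side.

In Section~\ref{sec:algo} we build a reducing triangulation with three vertices in linear time, by performing twice the construction of the system of quads~\cite{lr,ew}. Theorem~\ref{thm:main} follows.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is closed, oriented, and of genus $g \geq 2$. Homotopies of closed curves are free. Algorithms run in the usual RAM model.

\subsection{Lifts and limit points}\label{sec:lifts}

We use the following standard facts~\cite[Chapter~1]{fm}. The universal cover $\widetilde S$ is an open disk, compactified by a circle at infinity. A non-trivial deck transformation $\tau$ has infinite order and no fixed point in $\widetilde S$, and $\widetilde S/\langle\tau\rangle$ is an annulus. The \emphdef{lifts} of a closed curve $\cR/\cZ \to S$ are the maps $\cR \to \widetilde S$ that cover it, taken up to integer shifts of the parameter. For non-contractible curves:
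\begin{enumerate}
\item[(L1)] Every lift has two distinct \emphdef{limit points} on the circle at infinity. A homotopy between two curves induces a bijection between their lifts that preserves limit points and commutes with deck transformations.
\item[(L2)] If two lifts share a limit point, then some non-trivial deck transformation preserves both.
\end{enumerate}
Two lifts are \emphdef{linked} if their four limit points are distinct and alternate around the circle. Linked lifts must intersect.

\subsection{Reducing triangulations}

By a \emphdef{reducing triangulation} we mean a triangulation $T$ of $S$, with parallel edges allowed but no loops, in which all degrees are at least eight and the edges are directed so that every triangle is a directed cycle. Incoming and outgoing edges thus alternate around each vertex. Walks may use an edge in either direction.

A \emphdef{turn} of a walk is a visit to a vertex between two consecutive edges. It is a \emphdef{spur} if the second edge retraces the first. Otherwise, the remaining edges at that vertex are split into the \emphdef{left edges} and the \emphdef{right edges} of the turn. The \emphdef{left angle} is the number of triangle corners on the left, which is one more than the number of left edges. We number the edges around each vertex, so that angles can be computed in constant time. A turn is \emphdef{supported on the left} if one of its left edges is directed toward its vertex. The same definitions apply on the right.

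A walk, closed or not, is \emphdef{reduced} if it has no spur and every turn is supported on both sides.\footnote{Color each triangle according to its direction. The turns we forbid are then the bad turns of~\cite{cdd}. The extra condition imposed on closed walks in~\cite{dubois} is not needed here.} This property passes to subwalks, to reversals, and to lifts in the lifted triangulation $\widetilde T$ of $\widetilde S$.

\begin{lemma}\label{lem:unique}
In $\widetilde T$, a reduced walk never repeats a vertex, and two reduced walks with the same endpoints are equal.
\end{lemma}

\begin{proof}
A simple cycle of length $k$ in $\widetilde T$ bounds a triangulated disk. If the disk has $I$ interior vertices, then it has $3I + k - 3$ interior edges by Euler's formula. Each interior vertex is the head of at least three of them. So at most $k-3$ turns of the cycle are supported on the inner side, and at least three are not.

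A reduced walk that repeats a vertex would contain a simple cycle with at most one such turn. Two distinct reduced paths with the same endpoints would contain subpaths forming a simple cycle with at most two.
\end{proof}

\subsection{Patch systems and perturbations}

Our output model is that of~\cite{dubois}. The \emphdef{patch system} of an embedded graph is a neighborhood of it made of one disk per vertex and one band per edge. A \emphdef{perturbation} of a collection of closed walks orders the occurrences of each edge across its band. To obtain curves, draw the occurrences as parallel strands and join consecutive strands by chords in the disks, in general position. Two chords cross once if their endpoints alternate, and are disjoint otherwise. No other way of joining the same endpoints within the disks gives fewer crossings.

A closed walk of length zero is drawn as a small circle that meets nothing. Such walks affect no crossing count, and we set them aside whenever they appear.

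\begin{lemma}\label{lem:count}
The crossings of a perturbation of closed walks of total length $n$ can be counted in $O(n\log n)$ time, plus time linear in the size of the graph.
\end{lemma}

\begin{proof}
Scan the boundary of each disk. Keep the chords of which exactly one endpoint has been seen in a balanced search tree, ordered by that endpoint. At the second endpoint of a chord, count the chords after it in the tree, and delete it. Every crossing is counted once.
\end{proof}

\section{Reducing a closed walk in three passes}\label{sec:reduce}

In this section and the next, $T$ is a reducing triangulation of $S$. Here we prove:

\begin{proposition}\label{prop:reduce}
Given a closed walk of length $n$ in $T$, a homotopic reduced closed walk, of length $O(n)$ and possibly zero, can be computed in $O(n)$ time.
\end{proposition}

A closed walk without spurs is \emphdef{wide on the left} if no turn has left angle $1$ and no two consecutive turns have left angle $2$. Being wide on the right is defined likewise.

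\begin{lemma}\label{lem:push}
Let $c$ be a closed walk of length $n > 0$ without spurs, wide on the left. In $O(n)$ time one can compute a homotopic closed walk $c'$ without spurs, of length at most $3n$, whose turns are all supported on the left. Moreover:
\begin{enumerate}
\item[(a)] if all turns of $c$ are supported on the right, then so are all turns of $c'$;
\item[(b)] if $c$ is wide on the right, then so is $c'$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, scale=1.1,
  v/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw[line width=7pt,gray!35,line join=round]
  (0,0)--(2,0)--(3.5,1.4)--(6.2,1.4)--(7.5,0)--(9.5,0);
\foreach \nm/\px in {a/0,b/2,e/7.5,f/9.5} \node[v] (\nm) at (\px,0) {};
\foreach \nm/\px in {c/3.5,d/5} \node[v,fill=black] (\nm) at (\px,0) {};
\foreach \nm/\px in {p/0.7,q/2,r/3.5,s/6.2,t/7.5,u/8.8}
  \node[v] (\nm) at (\px,1.4) {};
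\foreach \src/\tgt in {b/a,b/c,d/c,e/d,e/f,a/p,p/b,b/q,r/b,c/r,r/d,d/s,
  s/e,e/t,u/e,f/u,q/p,q/r,s/r,t/s,t/u} \draw[->] (\src)--(\tgt);
\node at (2,-0.35) {$x$};
\node at (7.5,-0.35) {$z$};
\end{tikzpicture}
\caption{Part of the annulus $A$. The walk $c$ runs along the bottom from left to right. The marked turns are black, and $c'$ is shaded.}
\label{fig:push}
\end{figure}

\begin{proof}
A curve running just to the left of $c$ crosses the left edges of each turn in order, and passes through a cyclic sequence of triangles. Glue copies of these triangles along the crossed edges, which we call \emphdef{rungs}. This gives a triangulated annulus $A$ that maps to $S$; see Figure~\ref{fig:push}. Its inner boundary is $c$, and every rung joins a turn of $c$ to a vertex of the outer boundary. An outer vertex has at most three rungs. Indeed, among four consecutive rungs at an outer vertex, the middle two would come from consecutive turns of left angle $2$.

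We now mark some turns, starting with none. The first rung of a turn is \emphdef{spent} if the previous turn is marked, and its last rung is spent if the next turn is marked. Apply this rule as long as possible:
\begin{center}
\emph{Mark a turn if no unspent rung is directed toward it.}
\end{center}
Marking a turn affects only its two neighbors. A turn with four or more rungs is never marked, since its second and third rungs are never spent and one of them is directed toward it. So the process takes $O(n)$ time, without building $A$.

Consider a maximal run of marked turns, between unmarked turns $x$ and $z$ (possibly equal). Bypass it by following the last rung of $x$, the outer boundary, and the first rung of $z$. Doing so for all runs gives $c'$. If all turns are marked, they form a single run and $c'$ is the outer boundary. In both cases $c'$ is homotopic to $c$. Its turns are the unmarked turns of $c$, which we call \emph{old}, and the outer ends of the rungs of each run, which we call \emph{new}. So $c'$ has length at most $3n$, and is computed in $O(n)$ time.

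An old turn keeps its unspent rungs as left edges, so it is not a spur and is supported on the left. It also keeps its right edges, and gains one for each marked neighbor.

The right edges of a new turn $y$ are the rungs that join $y$ to its run. There are between one and three of them. Degrees are at least eight, so $y$ is not a spur and has at least three left edges; hence it is supported on the left. We claim that $y$ is also supported on the right. Take a rung $ay$ with $a$ in the run. If it is directed toward $y$, we are done. Otherwise it is spent, because $a$ is marked, so it lies in a triangle $aby$ where $b$ is a marked neighbor of $a$. This triangle is the directed cycle $y \to a \to b \to y$, so the rung $by$ proves the claim. This gives~(a).

For~(b), all right angles of $c'$ are at least $2$, and we must rule out two consecutive turns of right angle $2$. They cannot both be old, since $c$ is wide on the right. An old turn next to a new one has right angle at least $3$. If both are new, say $y$ and $y'$, then their only right edges are the two rungs of the triangle of $A$ on the edge $yy'$. By the claim, both rungs are directed away from the third vertex of this triangle. This is impossible in a directed cycle.
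\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
First apply the following homotopies as long as possible.
\begin{itemize}
\item Delete the two edges of a spur.
\item At a turn with an angle $1$, replace the two edges by the third side of their triangle.
\item At two consecutive turns with angle $2$ on the same side, the three triangles on that side share an apex. Replace the three edges by two edges through the apex.
\end{itemize}
(In a closed walk of length two, only the first case can occur, since $T$ has no loop and no vertex of degree two.) Each move shortens the walk and alters $O(1)$ turns. With a linked list for the walk and a list of the turns still to be examined, this takes $O(n)$ time.

If the result has positive length, then it has no spur and is wide on both sides. Apply Lemma~\ref{lem:push}. All turns are now supported on the left, and the walk is still wide on the right by~(b). Apply Lemma~\ref{lem:push} again, with left and right exchanged. All turns are now supported on the right, and they are still supported on the left by~(a).
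\end{proof}

\section{A formula for the perturbation}\label{sec:sort}

In this section we prove:

\begin{proposition}\label{prop:sort}
Given a collection $C$ of reduced closed walks in $T$, of total length $n$, a perturbation of $C$ with $i_S(C)$ crossings can be computed in $O(n \log n)$ time.
\end{proposition}

The directions of the edges of $T$ play no role here; we use only Lemma~\ref{lem:unique}.

\subsection{Sorting the strands}

A \emphdef{dart} is an occurrence of an edge in $C$, together with an orientation. It is \emphdef{forward} if this is the orientation of its walk, and \emphdef{backward} otherwise. Write $\bar s$ for the reversal of a dart $s$, and $\sigma s$ for the next dart when the walk is followed in the orientation of $s$. Number the forward darts $\nu(s) = 1, \dots, n$, one walk after another and in order along each walk.

The \emphdef{letter} of $s$ is the pair formed by its oriented edge and the left angle of the turn from $s$ to $\sigma s$. Letters are ordered first by oriented edge, in any fixed way, and then by increasing angle. The \emphdef{future} of $s$ is the periodic sequence of the letters of $s, \sigma s, \sigma^2 s, \dots$ List the distinct futures of all $2n$ darts in lexicographic order, and let the \emphdef{rank} $r(s) \geq 1$ be the position of the future of $s$. Thus, of two darts on the same oriented edge, the one of smaller rank goes to the left when they eventually part.

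For each forward dart $s$, define the \emphdef{keys}
\[
\kappa(s) = \bigl(\, r(s) - r(\bar s),\ r(s),\ \nu(s) \,\bigr)
\qquad\text{and}\qquad
\kappa(\bar s) = -\kappa(s).
\]
The keys are distinct, and the first coordinate of $\kappa(s)$ is $r(s) - r(\bar s)$ for backward darts too. \emph{On each oriented edge, place the darts from left to right in the lexicographic order of their keys.} Reversing an edge negates the keys and exchanges left and right, so this defines a perturbation $\Gamma$ of $C$.

The ranks are computed by prefix doubling~\cite{kmr}. Sort the letters to rank the prefixes of length one. Given the ranks $r_j$ of the prefixes of length $2^j$, radix sort the pairs $(r_j(s), r_j(\sigma^{2^j}s))$ to get $r_{j+1}$, and square the permutation $\sigma^{2^j}$. Each round takes $O(n)$ time. Any two futures have a common period at most $n^2$, so $O(\log n)$ rounds suffice. Hence $\Gamma$ is computed in $O(n \log n)$ time.

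\subsection{The crossings of $\Gamma$}

By Lemma~\ref{lem:unique}, each lift of a curve of $\Gamma$ follows a bi-infinite simple path of $\widetilde T$, which we call its \emphdef{line} and regard as unoriented. In particular the curves are non-contractible and their lifts are injective. A crossing of $\Gamma$ therefore determines a pair of distinct lifts, up to deck transformations. Call the crossing \emphdef{parallel} if these two lifts have the same line.

\begin{lemma}\label{lem:once}
Two lifts with distinct lines cross at most once.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}, the intersection of the two lines is empty or a path. This path is finite, because periodic sequences of edges that agree on a half-line agree everywhere. If the lines share no edge, then the lifts share at most one disk and we are done.

Otherwise, orient the common path as $e_1, \dots, e_k$. Let $s_i$ and $t_i$ be the darts of the first and second lift along $e_i$, with this orientation. Put
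\[
F_i = r(s_i) - r(t_i) \qquad\text{and}\qquad B_i = r(\bar t_i) - r(\bar s_i).
\]
The futures of $s_i$ and $t_i$ first differ in the angle that follows $e_k$. So all the $F_i$ are non-zero and have the same sign $\beta$, which is negative exactly when the first line leaves the path to the left of the second. Likewise all the $B_i$ are non-zero and have the same sign $\alpha$, which is negative exactly when the first line enters the path to the left of the second.

For $i < k$, the futures of $s_i$ and $t_i$ begin with the same letter, and so does every future between them. Erasing this letter maps those futures injectively to futures between those of $s_{i+1}$ and $t_{i+1}$. The same holds in the reverse orientation. Therefore
\[
|F_1| \leq \dots \leq |F_k| \qquad\text{and}\qquad |B_1| \geq \dots \geq |B_k|.
\]

Let the sign $\varepsilon_i$ be negative if $s_i$ is placed to the left of $t_i$, and positive otherwise. It is the sign of $F_i + B_i$, unless this sum is zero. In that case the second coordinates of the keys decide, in a way that does not depend on $i$: they give $\beta$ if both darts are forward, they give $\alpha$ if both are backward, and otherwise they put the backward dart on the left.

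If $\alpha = \beta$, then every $\varepsilon_i$ equals $\alpha$. If $\alpha \neq \beta$, then $F_i + B_i = \beta\,(|F_i| - |B_i|)$, and $|F_i| - |B_i|$ is non-decreasing. Either way, the sequence $\alpha, \varepsilon_1, \dots, \varepsilon_k, \beta$ changes sign at most once. Its $k+1$ steps correspond to the $k+1$ disks shared by the lifts, and the two chords in a disk cross exactly when the sign changes.
\end{proof}

For $c \in C$, let $p(c)$ be the largest $p$ such that $c$, as a sequence of edges, is a closed walk repeated $p$ times.

\begin{lemma}\label{lem:parallel}
The number of parallel crossings of $\Gamma$ is $\sum_{c \in C} (p(c) - 1)$.
\end{lemma}

\begin{proof}
Two lifts with the same line cross exactly where their order changes from one band to the next. In each band, their keys have the same first coordinate. If they run in opposite directions, then the second coordinate always puts the backward one on the left, and they never cross. If they run in the same direction, then their forward darts have equal futures and are ordered by $\nu$.

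So the parallel crossings correspond to the pairs of forward darts $s,t$ with equal futures such that $\nu(s) < \nu(t)$ and $\nu(\sigma s) > \nu(\sigma t)$. These inequalities say that $t$ is the last dart of some walk $c$ and that $s$ is another dart of $c$. Exactly $p(c) - 1$ such darts $s$ have the same future as $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sort}}

\begin{proof}[Proof of Proposition~\ref{prop:sort}]
Let $\Gamma'$ be any collection in general position homotopic to $\Gamma$. We show that it has at least as many crossings as $\Gamma$. Each crossing, of $\Gamma$ or of $\Gamma'$, determines one orbit of unordered pairs of lifts under the deck transformations. Call the crossing linked if these pairs are linked.

Consider a non-parallel crossing of $\Gamma$. Its two lifts cross exactly once by Lemma~\ref{lem:once}. They share no limit point, since otherwise the deck transformation given by~(L2) would produce infinitely many crossings between them. As they are injective and cross once, they are linked. Lemma~\ref{lem:once} also shows that distinct non-parallel crossings determine distinct orbits. By~(L1), these correspond to distinct orbits of linked pairs of lifts of $\Gamma'$, and each such pair must cross. So $\Gamma'$ has at least as many linked crossings as $\Gamma$ has non-parallel crossings.

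By Lemma~\ref{lem:parallel}, it remains to find, for each $c \in C$, at least $p(c) - 1$ self-crossings of the corresponding curve $\gamma' \in \Gamma'$ that are not linked. Write $c = d^{p(c)}$, and let $\tau$ be the deck transformation that shifts a line $\ell$ of $c$ by one copy of $d$. In the annulus $\widetilde S/\langle\tau\rangle$, the walk $c$ lifts to a closed curve that winds $p(c)$ times. Lifting the homotopy, so does $\gamma'$. The self-crossings of this last closed curve project to distinct self-crossings of $\gamma'$. None of them is linked, because all its lifts to $\widetilde S$ have the limit points of $\ell$.

Finally, a closed curve with $x$ self-crossings in an annulus winds at most $x+1$ times. This holds for simple curves. Any other curve splits at a crossing into two closed curves with at most $x-1$ self-crossings in total, and the bound follows by induction. Hence $x \geq p(c) - 1$, as required.
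\end{proof}

\section{The algorithms}\label{sec:algo}

It remains to pass from the input graph $M$ to a reducing triangulation and back. We may assume that $n \geq 1$.

\begin{lemma}\label{lem:convert}
In the setting of Theorem~\ref{thm:dubois}, one can compute in $O(m+n)$ time a reducing triangulation $T$ of $S$, and closed walks in $T$ homotopic to $C$ of total length at most $4n$. Conversely, perturbed closed walks of total length $N \geq 1$ in $T$ can be turned in $O(gmN)$ time into homotopic perturbed closed walks of total length $O(gmN)$ in $M$, without adding crossings.
\end{lemma}

\begin{proof}
We use the following linear-time operation on a cellularly embedded graph $G$ with $V$ vertices. Delete the edges dual to a spanning tree of the dual graph. This leaves a spanning subgraph $H$ whose only face is a disk, so $H$ has $V + 2g - 1$ edges. Let $H^+$ be the result of adding an \emph{apex} inside this face and joining it to each corner by a \emph{spoke}. Every edge of $G$ runs between two corners, inside the face or along its boundary. So it is homotopic, with fixed endpoints, to a walk of two spokes.

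Contract a spanning tree $Y$ of $M$ to a vertex $u$, and apply the operation. We get a graph $H_0$ with $2g$ loops, and an apex $v$. The $4g$ spokes alone form a cellularly embedded graph, since deleting a loop of $H_0$ from $H_0^+$ merges two triangles into a quadrilateral. Apply the operation to this graph of spokes. We get a graph $H_1$ with $2g+1$ edges, all between $u$ and $v$, and an apex $w$.

Let $T = H_1^+$. Every face of $T$ is a triangle $uvw$, and all three vertices have degree $4g+2 \geq 10$. Directing the edges as $u \to v \to w \to u$ makes $T$ a reducing triangulation. Each of the two operations doubles the length of the walks. This proves the first statement.

For the converse we use two isotopies of the curves. Each is carried out in time linear in the sizes of its input and output. Afterwards we redraw the curves as chords within the disks, which adds no crossing.

\emph{Removing an apex.} Suppose that a one-face graph $H$ has corners $0, \dots, k-1$ in cyclic order, and that an apex is joined to some of them, including corner $0$. Slide the disk of the apex along its spoke to corner $0$. The spoke to corner $i$, with its bundle of strands, becomes a diagonal from $0$ to $i$. For increasing $i$, lay this diagonal along the boundary path $0, 1, \dots, i$, next to the previous ones. The curves now lie in a patch system of $H$. In each band the old strands stay in the middle, and the bundles are appended on the sides as they are laid. Each occurrence of a spoke becomes a walk of length less than $k$, and the other occurrences are unchanged.

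\emph{Restoring the tree.} Root $Y$, and identify the disk of $u$ with the patch system of $Y$, which is also a disk. Shrink the drawing inside it into the disk of the root, so that the strand ends are extended to the root by disjoint paths along $Y$. The band of a tree edge carries the extensions coming from the subtree below it, in the order they had around $u$. Each edge occurrence gains $O(m)$ occurrences of tree edges.

Now remove the apex $w$. This gives walks of length $O(gN)$ in $H_1$, which is a subgraph of $H_0^+$. Restore $Y$, attaching each spoke of $v$ to any one of the corners of $Y \cup H_0$ into which its corner splits. Finally, remove the apex $v$ from the face of $Y \cup H_0$, which is a one-face subgraph of $M$. Each of the $O(gN)$ spoke occurrences contributes $O(m)$ edges in each of the last two steps, so the total length is $O(gmN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
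Move $C$ to the triangulation $T$ of Lemma~\ref{lem:convert}, and reduce each walk by Proposition~\ref{prop:reduce}. This takes $O(m+n)$ time and gives reduced closed walks homotopic to $C$, of total length $O(n)$. Proposition~\ref{prop:sort} provides in $O(n \log n)$ time a perturbation of these walks with $i_S(C)$ crossings. Counting them by Lemma~\ref{lem:count} gives $i_S(C)$ in $O(m + n\log n)$ total time.

By the second part of Lemma~\ref{lem:convert}, a further $O(gmn)$ time turns the result into perturbed closed walks of total length $O(gmn)$ in $M$. They are homotopic to $C$ and have at most $i_S(C)$ crossings, hence exactly $i_S(C)$.
\end{proof}

\end{document}
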